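\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\Qp}{\Q_p}\newcommand{\Zp}{\Z_p}\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\m}{\mathfrak m}\newcommand{\bG}{\mathbf G}\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\hG}{\widehat G}\newcommand{\hB}{\widehat B}\newcommand{\hT}{\widehat T}
\newcommand{\hP}{\widehat P}\newcommand{\hL}{\widehat L}
\newcommand{\db}{\overline\delta}\newcommand{\cb}{\overline\chi}
\newcommand{\eb}{\overline\epsilon}\newcommand{\rb}{\overline r}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\Ord}{Ord}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
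\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title{Companion forms for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a companion forms theorem for ordinary automorphic forms on
adjoint groups of every Lie type, at a place with completion $\Qp$ where
the residual representation is generic. Its only global input is a Galois
representation over the Hecke algebra, compatible with the unramified local
Langlands correspondence. The theorem identifies the Hida modules of two
companion characters modulo any ideal for which the Galois representation
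permits a companion. We deduce companion forms theorems for definite odd
orthogonal and symplectic groups of any rank, modulo any power of $p$, with
no Taylor--Wiles hypothesis.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{}
The mod $p$ Galois representation of an ordinary modular form is triangular
on a decomposition group at $p$. If it is diagonal there, its two
characters can be listed in either order. Serre predicted that the second
order also comes from an ordinary form, the companion of the first. This
was proved by Gross \cite{Gr} and Coleman--Voloch \cite{CV}. For a general
reductive group the two orders are replaced by the elements of the Weyl
group, and one expects an ordinary form for every Borel subgroup of the
dual group that contains the local image.

Gee \cite{Gee} and Gee--Geraghty \cite{GG} proved results of this kind for
Hilbert modular forms, unitary groups and $\GSp_4$; see also \cite{HT} and
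\cite{BLGGT}. They construct a Galois representation of the companion
weight and then apply an automorphy lifting theorem. This requires the
residual image to be large enough for the Taylor--Wiles method. It also
requires soluble base change and descent, and hence in practice a transfer
to a general linear group.

This paper gives an argument which uses none of these things and is the
same for all Lie types. To a mod $p$ character $\db$ of a maximal torus one
attaches a Hida module $H(\db)$, and an ideal $I(\db)$ of the Hecke algebra
cutting out the locus where the local Galois representation is triangular
in the corresponding order. Our main result, Theorem~\ref{thm:main}, says
that for generic $\db$ and every $w$ in the Weyl group there is a
Hecke-equivariant isomorphism
\[
 H(\db)[I]\cong H(w\cdot\db)[I],\qquad I=I(\db)+I(w\cdot\db).
\]
So every companion which the Galois representation allows does exist, with
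the same multiplicity as the original form. This holds modulo $p$, modulo
powers of $p$, and in characteristic zero. In Theorem~\ref{thm:global} we
apply it to definite forms of $\SO_{2n+1}$ and $\PGSp_{2n}$. The only
condition on the global residual representation there is absolute
irreducibility. The prime $p$ may be smaller than $n$, and the
representation may become reducible over the $p$-th cyclotomic extension.

These results fall short of the weight part of Serre's conjecture, and they
do not contain those of \cite{GG}. We treat only ordinary weights. We need
$p\ge5$, a place with completion $\Qp$, and a genericity condition at that
place, whereas \cite{GG} allows any local field and needs no genericity.
For exceptional groups the existence of the Galois representation is a
hypothesis. For Siegel modular varieties we assume a vanishing statement
for their cohomology.

We rely on Pa\v sk\=unas' description \cite{Pas13} of the blocks of
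$\GL_2(\Qp)$. The relation between companion forms and principal series in
completed cohomology is due to Breuil--Emerton \cite{BE} for $\GL_2$. It
was developed in higher rank by Breuil--Herzig \cite{BH}, whose global
results for unitary groups take the existence of companions from automorphy
lifting and allow the multiplicity to depend on $w$. Applying the $p$-adic
Langlands correspondence to the ordinary part for a minimal parabolic
subgroup is an idea used for unitary groups by Breuil--Ding \cite{BD} and
Ding \cite{Di}. Comparing Pa\v sk\=unas' action of a pseudodeformation ring
with a Galois action, by density of crystalline points, is an idea of Pan
\cite{Pan}. Companions of modular forms modulo $p^n$ were studied in
\cite{AM}, by lifting methods.

What we add is a comparison of two factorisations of one element. Let
$\alpha$ be a simple root. By \cite{Pas13}, the duals of $H(\db)$ and
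$H(s_\alpha\cdot\db)$ are the cokernels of two maps whose composite
generates a reducibility ideal. On the Galois side the same ideal is the
product of two off-diagonal ideals. Hida theory gives one divisibility for
each factor, and these two divisibilities force the factorisations to
agree.

Section~\ref{sec:galois} contains two lemmas on local Galois
representations. Section~\ref{sec:ord} sets out our hypotheses and treats
ordinary parts. The main theorem is proved in section~\ref{sec:main}, and
we draw its consequences for weights in section~\ref{sec:weights}.
Section~\ref{sec:global} gives the global applications.

\section{Notation}
Fix a prime $p\ge5$ and a finite extension $E/\Qp$ in $\Qpbar$, with ring
of integers $\mathcal O$, uniformiser $\varpi$ and residue field $k$. We
write $G_F$ for the absolute Galois group of $F$. Class field theory is
normalised so that the cyclotomic character is $\epsilon(z)=z|z|$. It has
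Hodge--Tate weight $1$ and crystalline Frobenius $p^{-1}$. Pontryagin duals
are written $X^\vee$.

Let $G$ be a split adjoint semisimple group over $\Zp$, with opposite Borel
subgroups $B$, $B^-$, torus $T=B\cap B^-$ and Weyl group $W$. Let $\eta$ be
half the sum of the positive roots, and put $K=G(\Zp)$. We write
$\hG\supset\hB\supset\hT$ for the \emph{adjoint quotient} of the dual
group, over $\mathcal O$. Thus $X^*(\hT)$ is the coroot lattice of $G$.

A character $\delta$ of $T(\Qp)$ defines a $\hT$-valued character
$\hat\delta$ of $\Qp^\times$ by
\[
 \mu\circ\hat\delta=(\delta\circ\mu)\,\epsilon^{\langle\eta,\mu\rangle},
 \qquad \mu\in X^*(\hT).
\]
We set $w\cdot\delta=(w\delta)(\epsilon\circ(w\eta-\eta))$, so that
$\widehat{w\cdot\delta}=w\hat\delta$. For a smooth character
$\db:T(\Qp)\to k^\times$ we write $\cb:G_{\Qp}\to\hT(k)$ for the Galois
character corresponding to $\widehat{\db}$. We call $\db$ \emph{generic} if
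$\cb^2$ has trivial stabiliser in $W$ and $\beta^\vee\circ\cb\ne\eb$ for
every root $\beta$. This property is preserved by the dot action.

Throughout, $P=LU$ is either $B$ or the standard parabolic subgroup whose
Levi factor has a single simple root $\alpha$. We write $W_L$ for the Weyl
group of $L$, $\hP\supset\hL$ for the corresponding subgroups of $\hG$, and
$K_{L,n}$ for the $n$-th congruence subgroup of $K_L=L(\Zp)$. A dominant
weight $\lambda$ is \emph{$P$-regular} if
$\langle\lambda,\beta^\vee\rangle>0$ for each simple root $\beta$ not
in $L$.

Let $V_\lambda$ be the algebraic representation of highest weight
$\lambda$. If $\delta=\lambda\psi$, with $\lambda$ dominant and $\psi$ an
unramified $\Qpbar^\times$-valued character, put
\[
 \mathcal I(\delta)=V_\lambda\otimes\Ind_{B^-(\Qp)}^{G(\Qp)}\psi ,
\]
using unnormalised smooth induction. Define $V^L_\lambda$ and
$\mathcal I_L(\delta)$ in the same way for $L$. The image
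$\varphi(\delta)\in\hT(\Qpbar)$ of the Satake parameter is given by
$\mu(\varphi(\delta))=\psi(\mu(p))p^{-\langle\eta,\mu\rangle}$. Since $G$
is adjoint, Kato's criterion \cite{Ka} says that $\mathcal I(\delta)$ is
irreducible if and only if $\beta^\vee(\varphi(\delta))\ne p$ for every
root $\beta$.

\section{Local Galois representations}\label{sec:galois}
\subsection{Triangular representations}
Let $A$ be a complete Noetherian local $\mathcal O$-algebra with maximal
ideal $\m$ and residue field $k$, and let $r:G_{\Qp}\to\hG(A)$ be
continuous. If $A\to A'$ is a local homomorphism of local rings, we say
that $r$ is \emph{$\db$-triangular over $A'$} if it is $\hG(A')$-conjugate
to a homomorphism to $\hB(A')$ whose projection to $\hT(A')$ lifts $\cb$.

\begin{lem}\label{lem:normal}
Suppose that $\db$ is generic and that $r$ is $\db$-triangular over
$\overline k$. Let $\Delta\subset\hT(\mathcal O)$ be the Teichm\"uller lift
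of $\cb(G_{\Qp})$. After conjugating $r$ by an element of $\hG(A)$, the
following hold.
\begin{enumerate}
\item The group $r(\ker\cb)$ is pro-$p$, and
$r(G_{\Qp})=r(\ker\cb)\rtimes\Delta$, the projection to $\Delta$ being
given by $\cb$.
\item For $w\in W$, the representation $r$ is $(w\cdot\db)$-triangular over
$A'$ if and only if its image in $\hG(A')$ lies in $w^{-1}\hB w$.
\item A conjugate of $\hP$ over $\Qpbar$ which contains $\Delta$ has the
form $u\hP u^{-1}$ with $u\in W$.
\end{enumerate}
\end{lem}
\begin{proof}
By genericity, the centralisers of $\Delta$ and of $\Delta^2$ are equal to
$\hT$, in both characteristics. The group $r(\ker\cb)$ is pro-$p$ because
its reduction is unipotent. By Schur--Zassenhaus, the map
$r(G_{\Qp})\to\Delta$ has a section. The reduction of this section is
conjugate over $\overline k$ to the inclusion $\Delta\to\hT(k)$, and so
also over $k$, by Lang's theorem. Since $p\nmid\#\Delta$, the section is
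itself conjugate to the inclusion. This gives (1).

A geometric Borel subgroup containing $\Delta$ has a maximal torus
containing $\Delta$, and this torus must be $\hT$. At such a point $\Delta$
fixes no non-zero tangent vector to $\hG/\hB$. So the fixed scheme of
$\Delta$ on $\hG/\hB$ consists of the sections $u\hB$, $u\in W$. If $r$
fixes $u\hB$, the resulting character lifts $u^{-1}\cb$. These characters
are distinct, which gives (2).

In (3) we may assume $P\ne B$. The group $\Delta$ lies in a Levi factor of
the given parabolic subgroup. Its image in $\PGL_2$ is cyclic or a Klein
four-group. Hence $\Delta^2$ lies in a maximal torus of the Levi factor,
and this torus is $\hT$.
\end{proof}

\begin{defn}
For generic $\db$, let $I(\db)$ be the smallest ideal of $A$ modulo which
$r$ is $\db$-triangular. If $r$ is not $\db$-triangular over $\overline k$,
we put $I(\db)=A$. Otherwise the ideal exists by Lemma~\ref{lem:normal}(2).
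\end{defn}

\subsection{Crystalline representations}
Let $\delta=\lambda\psi$ as above. We say that
$\rho:G_{\Qp}\to\hG(\Qpbar)$ is \emph{crystalline of type $\delta$} if, in
each algebraic representation of $\hG$, it is crystalline with Hodge--Tate
weights $\langle\lambda+\eta,\mu\rangle$ and Frobenius eigenvalues
$\mu(\varphi(\delta))$. Here $\mu$ runs over the weights of the algebraic
representation.

If $P\neq B$, put $h=\langle\lambda+\eta,\alpha^\vee\rangle$, and call
$\delta$ \emph{$P$-ordinary} if there is $t\in[0,h]$ such that
$v_p(\delta(\mu(p)))=t\langle\alpha,\mu\rangle$ for all $\mu$. If $P=B$,
the term means that $\delta$ is unitary, and we read $t\alpha$ as $0$. With
$\nu=\lambda+\eta-t\alpha$ we then have
$v_p(\mu(\varphi(\delta)))=-\langle\nu,\mu\rangle$. The point $\nu$ lies in
the convex hull of $W_L(\lambda+\eta)$. So if $\lambda$ is $P$-regular,
then
\begin{equation}\label{eq:slope}
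 \langle\nu,\beta^\vee\rangle>1\quad\text{for every positive root $\beta$
 not in $L$.}
\end{equation}
Fix a dominant $\mu_0\in X^*(\hT)$ with stabiliser $W_L$. It follows from
\eqref{eq:slope} that
\begin{equation}\label{eq:strict}
 \langle u\nu,\mu_0\rangle<\langle\nu,\mu_0\rangle
 \quad\text{for }u\in W\smallsetminus W_L .
\end{equation}

If $P\ne B$ and $\delta$ is $P$-ordinary, let $\sigma(\delta)$ be a
semisimple two-dimensional crystalline representation with Hodge--Tate
weights $0,h$, whose Frobenius eigenvalues have ratio
$\alpha^\vee(\varphi(\delta))$. By the classification of two-dimensional
filtered $\varphi$-modules, it exists and is unique up to unramified twist.

\begin{lem}\label{lem:crys}
Suppose that $\lambda$ is $P$-regular, $\delta$ is $P$-ordinary, and $\rho$
is crystalline of type $\delta$. Then a conjugate of $\rho$ takes values in
$\hP$, and its projection $\rho_L$ to $\hL$ has the following properties.
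\begin{enumerate}
\item $\mu\circ\rho_L=\mu\circ\hat\delta$ for every character $\mu$ of
$\hL$.
\item If $P\ne B$, the projection of $\rho_L$ to $\PGL_2$ lifts to $\GL_2$,
and the semisimplification of any lift is a twist of $\sigma(\delta)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ be the irreducible representation of $\hG$ of highest weight
$\mu_0$. Its largest Hodge--Tate weight is
$m=\langle\lambda+\eta,\mu_0\rangle=\langle\nu,\mu_0\rangle$, and it has a
Frobenius eigenvalue of valuation $-m$. An eigenline has $t_N=-m\le t_H$,
so it is a weakly admissible subobject. It corresponds to a Galois-stable
line $\ell\subset Y$ of Hodge--Tate weight $m$.

Every constituent of $Y\otimes Y$, except the one of highest weight
$2\mu_0$, has all its Hodge--Tate weights below $2m$. So
$\ell\otimes\ell$ lies in that constituent. By Kostant's equations for the
orbit of the highest weight line, $\ell$ lies in this orbit. Its stabiliser
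is therefore conjugate to $\hP$, and we may assume that it is $\hP$.

The representation $\rho_L$ is crystalline. Up to $\hL$-conjugacy, its
Hodge--Tate cocharacter is $u(\lambda+\eta)$ and its semisimplified
Frobenius is $u'\varphi(\delta)$, for some $u,u'\in W$. The character
$\mu_0\circ\rho_L$ is the character of $\ell$. Hence $u,u'\in W_L$, by
\eqref{eq:strict} and the regularity of $\lambda+\eta$. A crystalline
character is determined by its weight and its Frobenius, which gives (1). A
crystalline $\PGL_2$-valued representation has a crystalline lift to
$\GL_2$ \cite[\S3.2]{Pat}, which gives (2).
\end{proof}

\section{Ordinary automorphic representations}\label{sec:ord}
\subsection{Automorphic systems}
If $X$ is a smooth representation on a torsion $\mathcal O$-module, put
$\Pi(X)=\Hom_{\mathcal O}(E/\mathcal O,X)[1/p]$. This is a unitary Banach
representation. When discussing its locally algebraic vectors we extend
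scalars to $\Qpbar$. The following definition lists everything that we use
about automorphic forms.

\begin{defn}\label{def:system}
An \emph{automorphic system} $(S,A,r)$ consists of $A$ and
$r:G_{\Qp}\to\hG(A)$ as in section~\ref{sec:galois}, together with an
$A[G(\Qp)]$-module $S$, such that the following hold.
\begin{enumerate}
\item Each element of $S$ is killed by a power of $\m$. Over $\mathcal O$,
the representation $S$ is smooth and admissible, and it is injective as a
smooth representation of $K$.
\item For each dominant $\lambda$, the locally $V_\lambda$-algebraic
vectors of $\Pi(S)$ form a semisimple $A[G(\Qp)]$-module.
\item If $\mathcal I(\delta)$ is irreducible and embeds in the eigenspace
of $\Pi(S)$ for a character $x:A\to\Qpbar$, then $r_x=x\circ r$ is
crystalline of type $\delta$.
\end{enumerate}
\end{defn}

We fix such a system until the end of section~\ref{sec:weights}.

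\subsection{Ordinary parts}
We use Emerton's functor $\Ord_P$ \cite{Em10}. On locally admissible
representations it is right adjoint to $\Ind_{P^-}^G$. It preserves
admissibility, it is transitive, and $\Ord_P\circ\Ind_{P^-}^G$ is the
identity. The \emph{Hida module} $H(\db)$ is the direct summand of
$\Ord_BS$ on which $T(\Qp)$ acts with generalised eigenvalue $\db$.

The next lemma is standard Hida theory; compare \cite[\S4]{BD}.

\begin{lem}\label{lem:hida}
\begin{enumerate}
\item $\Ord_PS$ is injective as a smooth representation of $K_L$.
\item Let $\lambda$ be dominant, and write the locally
$V_\lambda$-algebraic vectors of $\Pi(S)$ as
$\bigoplus_i V_\lambda\otimes\pi_i$, where $\pi_i$ is irreducible and $A$
acts on the $i$-th summand by a character. Then the locally
$V_\lambda^L$-algebraic vectors of $\Pi(\Ord_PS)$ embed
$A[L(\Qp)]$-linearly in the part of
\[
 \bigoplus_i V_\lambda^L\otimes(\pi_i)_U\otimes\delta_P^{-1}
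\]
on which the centre of $L(\Qp)$ has unit eigenvalues. Here $\delta_P$ is
the modulus character.
\end{enumerate}
\end{lem}
\begin{proof}
Let $J_n\subset K$ be the preimage of $U(\Z/p^n)$. Then
$(\Ord_PS)^{K_{L,n}}$ is the ordinary part of $S^{J_n}$ for the Hecke
operator of a strictly contracting central element of $L(\Qp)$
\cite[\S3.3]{Em10}. It is thus a direct summand of the injective
$\mathcal O[K_L/K_{L,n}]$-module $S^{J_n}$. This gives (1).

For $v\in\Pi(\Ord_PS)$, let $f_v$ be the element of the continuous
induction from $P^-$ which is supported on $P^-(\Qp)U(\Zp)$ and equals $v$
on $U(\Zp)$. The adjunction map to $\Pi(S)$ sends $f_v$ to the canonical
lift of $v$. The canonical lift is injective and Hecke-equivariant
\cite[\S\S3--4]{Em10}. If $v$ is locally $V^L_\lambda$-algebraic, then
$f_v$ is locally $V_\lambda$-algebraic, because $V_\lambda$ is
algebraically induced from $V^L_\lambda$. So $v$ lies in the ordinary part
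of $\bigoplus V_\lambda\otimes\pi_i$. Casselman's theory of canonical lifts
identifies this with the space in (2).
\end{proof}

\begin{prop}\label{prop:classical}
Let $S'$ be an $A[L(\Qp)]$-direct summand of $\Ord_PS$. If $P\ne B$, assume
that $S'$ has no subquotient of finite cardinality other than $0$. Then
there are irreducible subrepresentations $\mathcal I_L(\delta)$ of
$\Pi(S')$, with dense span, such that for each of them:
\begin{enumerate}
\item $\delta=\lambda\psi$ is $P$-ordinary, and $\lambda$ is $P$-regular;
\item $A$ acts by a character $x$, and $r_x$ is crystalline of type
$\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
For $P$-regular $\lambda$, let $Y_\lambda$ be the $L(\Qp)$-representation
generated by the images of all $K_L$-maps $V_\lambda^L\to\Pi(S')$.

The $Y_\lambda$ have dense span. Indeed, by Lemma~\ref{lem:hida}(1),
$\Pi(S')$ is a summand of a finite sum of copies of $C(K_L,E)$, in which
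algebraic functions are dense. Let $\lambda_0$ be a character of $L$ which
is positive on the simple coroots outside $L$. Then
$\lambda_0^{(p-1)p^n}$ tends uniformly to $1$ on $K_L$. For large $n$,
twisting by this character makes any given $L$-dominant weight $P$-regular.

Since $\Pi(S')$ is unitary, the eigenvalues of the normalised spherical
Hecke operators on the finite-dimensional space
$\Hom_{K_L}(V_\lambda^L,\Pi(S'))$ are integral, and the central ones are
units. This says that every constituent of $Y_\lambda$ is a constituent of
some $\mathcal I_L(\lambda\psi)$ with $\lambda\psi$ $P$-ordinary.

Suppose that $Y_\lambda$ has non-zero projection to the $i$-th summand in
Lemma~\ref{lem:hida}(2). Then $\pi_i$ is a constituent of
$\Ind_{B^-}^G\psi$ for such a $\psi$. It is therefore a constituent of
$\Ind_{P^-}^G\pi_L$, for an irreducible constituent $\pi_L$ of
$\Ind_{B^-\cap L}^L\psi$. By the geometric lemma and \eqref{eq:strict}, the
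ordinary part of $V_\lambda\otimes\Ind_{P^-}^G\pi_L$ is just
$V_\lambda^L\otimes\pi_L$. By exactness of the Jacquet functor, the same is
true for $V_\lambda\otimes\pi_i$. Thus $Y_\lambda$ is a semisimple
$A[L(\Qp)]$-module, with summands of the form $V_\lambda^L\otimes\pi_L$.

Each $\pi_L$ which occurs is spherical, by the definition of $Y_\lambda$.
If $P\ne B$ it is not a character, by our assumption on $S'$. So it is a
full irreducible principal series. By \eqref{eq:slope} and Kato's
criterion, $\mathcal I(\lambda\psi)$ is irreducible, and hence equal to
$V_\lambda\otimes\pi_i$. Now apply Definition~\ref{def:system}(3).
\end{proof}

\begin{cor}\label{cor:kills}
If $\db$ is generic, then $I(\db)$ annihilates $H(\db)$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:classical} with $P=B$ and $S'=H(\db)$. Each
$\delta$ that occurs lifts $\db$. By Lemma~\ref{lem:crys} and properness of
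the flag variety, each $r_x$ is $\db$-triangular over $\overline{\Z}_p$. By
Lemma~\ref{lem:normal}(2), $x$ kills $I(\db)$. So $I(\db)$ kills
$\Pi(H(\db))$, and hence also the divisible module $H(\db)$.
\end{proof}

\subsection{A block for $\GL_2(\Qp)$}\label{sec:block}
Let $\chi_1,\chi_2:\Qp^\times\to k^\times$ be smooth characters with
$\chi_1\chi_2^{-1}\ne1,\eb^{\pm1}$. Put
$\db_1=\chi_1\eb^{-1}\otimes\chi_2$ and
$\db_2=\chi_2\eb^{-1}\otimes\chi_1$. Let $\tau_i$ be the representation of
$\GL_2(\Qp)$ induced from $\db_i$ on the lower triangular subgroup. Fix a
continuous lift $\zeta:\Qp^\times\to\mathcal O^\times$ of
$\chi_1\chi_2\eb^{-1}$.

Consider the category of locally admissible smooth representations on
torsion $\mathcal O$-modules with central character $\zeta$. Let $\cB$ be
the subcategory of those whose irreducible subquotients are all isomorphic
to $\tau_1$ or $\tau_2$. Let $R$ be the universal deformation ring of the
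pseudocharacter $\chi_1+\chi_2$ with determinant $\zeta\epsilon$. Its
reducibility ideal is principal. Let $J_i$ be an injective envelope of
$\tau_i$, and put $M_i(X)=\Hom(X,J_i)$. These are exact contravariant
functors on $\cB$, and only the zero object is killed by both.

\begin{thm}[Pa\v sk\=unas]\label{thm:pas}
The category $\cB$ is a direct factor of the ambient category, and its
centre is $R$. Moreover:
\begin{enumerate}
\item There are natural maps $\Phi:M_2\to M_1$ and $\Psi:M_1\to M_2$ such
that $\Phi\Psi$ and $\Psi\Phi$ are both multiplication by a generator $c_0$
of the reducibility ideal.
\item Naturally in $X$, the modules $M_1(X)/\Phi M_2(X)$ and
$M_2(X)/\Psi M_1(X)$ are dual to the $\db_1$-part and the $\db_2$-part of
$\Ord X$ respectively.
\item Let $\Pi$ be an admissible unitary Banach representation with central
character $\zeta$ and reduction in $\cB$. Suppose it contains an
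irreducible representation which is a twist of
$\operatorname{Sym}^{h-1}\otimes\pi$, where $\pi$ is an unramified
principal series whose Satake parameters have ratio $a$. Then $R$ acts on
this subrepresentation through the trace of a twist of a crystalline
representation with Hodge--Tate weights $0,h$ and Frobenius eigenvalues of
ratio $a$.
\end{enumerate}
\end{thm}
\begin{proof}
The first sentence is \cite[Proposition 5.34, Theorem 1.5]{Pas13}. By
\cite[\S8 and Proposition B.26]{Pas13}, each $\Hom(J_i,J_j)$ is free of
rank one over $R$, and the composite of generators for $(1,2)$ and $(2,1)$
generates the reducibility ideal. This is (1).

Let $F(X)$ be the dual of the $\db_1$-part of $\Ord X$. By
\cite[\S\S7.1, 8]{Pas13}, $F(J_2)=0$ and $F(J_1)$ is free of rank one over
$R/c_0$. A generator of $F(J_1)$ defines a natural map
$M_1(X)/\Phi M_2(X)\to F(X)$, which is an isomorphism for $X=J_1,J_2$. Both
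functors take kernels to cokernels and sums to products. So the map is
always an isomorphism. This and the symmetric statement give (2).

In (3), the universal unitary completion of the subrepresentation is
computed in \cite{BB} and \cite{Pas09} in the non-ordinary case, and in
\cite[\S2.2]{BE} in the ordinary case. It is the Banach representation
attached to the stated Galois representation in the first case, and a
unitary principal series in the second. The centre acts on these through
the stated trace by \cite{Pas13}; compare \cite[\S3.5]{Pan}.
\end{proof}

\section{Existence of companion forms}\label{sec:main}
\subsection{A simple reflection}
Let $\db$ be generic with $I(\db)\ne A$, and conjugate $r$ as in
Lemma~\ref{lem:normal}. Let $\alpha$ be a simple root, with parabolic
subgroup $P=LU$, and let $Z=\ker\alpha$ be the centre of $L$.

Since $G$ is adjoint, there is a cocharacter $\omega$ with
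$\langle\alpha,\omega\rangle=1$. It gives a homomorphism $j:\GL_2\to L$
with $j(\diag(x,y))=\omega(x)\,(s_\alpha\omega)(y)$, and
$L(\Qp)=j(\GL_2(\Qp))Z(\Qp)$. Define $\chi_1,\chi_2$ by
$\db\circ j=\chi_1\eb^{-1}\otimes\chi_2$. Then
\[
 \chi_1\chi_2^{-1}=\alpha^\vee\circ\cb,\qquad
 (s_\alpha\cdot\db)\circ j=\chi_2\eb^{-1}\otimes\chi_1 .
\]
By genericity, section~\ref{sec:block} applies, and
$(\chi_1\chi_2^{-1})^2\ne1$.

Let $\Lambda$ be the universal deformation ring of $\db|_{Z(\Qp)}$. It acts
on the summand of $\Ord_PS$ on which $Z(\Qp)$ has generalised eigenvalue
$\db$. The centre of $\GL_2(\Qp)$ acts on this summand by a
$\Lambda^\times$-valued character. As $p$ is odd, we can write that
character as $\zeta\kappa^2$ with $\kappa$ residually trivial. After
twisting the action of $\GL_2(\Qp)$ by $\kappa^{-1}\circ\det$, the summand
has central character $\zeta$. It is locally admissible, since its
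$\m_\Lambda^n$-torsion is admissible for every $n$.

Let $S'$ be its component in $\cB$. This is an $A[L(\Qp)]$-direct summand
of $\Ord_PS$. Put $M_i=M_i(S')$. By Theorem~\ref{thm:pas}(2) and
transitivity of ordinary parts,
\begin{equation}\label{eq:coker}
 H(\db)^\vee=M_1/\Phi M_2,\qquad H(s_\alpha\cdot\db)^\vee=M_2/\Psi M_1 .
\end{equation}
We assume that $S'\ne0$, as otherwise both modules vanish. Let $\cA$ be the
image of $A\widehat\otimes\Lambda\widehat\otimes R$ in $\End(S')$. It is a
complete Noetherian local ring with residue field $k$.

\begin{lem}\label{lem:nzd}
The element $c_0$ acts injectively on $M_1$ and $M_2$.
\end{lem}
\begin{proof}
It suffices to show that the admissible $L(\Qp)$-representation
$X=S'/c_0S'$ is zero. A parabolically induced object of $\cB$ is the sum of
an object killed by $M_1$ and one killed by $M_2$, so $\Phi$ and $\Psi$
vanish on it. By Theorem~\ref{thm:pas}(2), the counit $\Ind\Ord X\to X$ is
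therefore injective, and its cokernel $X'$ has
\[
 M_1(X')=\Phi M_2(X),\qquad M_2(X')=\Psi M_1(X).
\]
Since $c_0$ kills $X$, both $\Phi$ and $\Psi$ vanish for $X'$. The same
argument now shows that $X'=\Ind\Ord X'$.

Thus $X$ is an extension of two representations induced from admissible
representations of $T(\Qp)$, and
\[
 \dim_k X[\varpi]^{K_{L,n}}=O(p^{n(\dim T+1)}).
\]
On the other hand, $X^\vee$ is a submodule of $(S')^\vee$, which is finite
free over the domain $\mathcal O[[K_{L,1}]]$. If $X^\vee$ were non-zero it
would have positive rank, and the dimension above would be at least a
positive multiple of $p^{n\dim L}=p^{n(\dim T+2)}$.
\end{proof}

\begin{prop}\label{prop:factor}
There are $b,c\in\cA$ such that
\[
 I(s_\alpha\cdot\db)\cA=(b),\qquad I(\db)\cA=(c),\qquad (bc)=(c_0).
\]
\end{prop}
\begin{proof}
Apply Proposition~\ref{prop:classical} to $S'$. By
Theorem~\ref{thm:pas}(3), applied in an eigenspace of $\Lambda$, the ring
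$\cA$ acts on each of the subrepresentations $\mathcal I_L(\delta)$ through
a character $x$. Moreover $x|_R$ is the trace of a twist of
$\sigma(\delta)$. By density, the kernels of these characters have zero
intersection.

We first show that $r$ takes values in $\hP(\cA)$. Fix one of the
characters $x$. By Lemmas~\ref{lem:crys} and \ref{lem:normal}(3), there is
$u\in W$ such that $u^{-1}r_xu$ takes values in $\hP$ and satisfies (1) and
(2) of Lemma~\ref{lem:crys}. We reduce these two statements modulo the
maximal ideal, using Lemma~\ref{lem:normal}(1).

Since $\delta|_{Z(\Qp)}$ lifts $\db|_{Z(\Qp)}$, the first statement shows
that $u^{-1}\cb$ and $\cb$ agree on $X^*(\hL)$. Since a twist of
$\sigma(\delta)$ has residual trace $\chi_1+\chi_2$, the second shows that
$\alpha^\vee\circ u^{-1}\cb=(\alpha^\vee\circ\cb)^{\pm1}$. Now
$2X^*(\hT)\subset X^*(\hL)+\Z\alpha^\vee$, so $u^{-1}\cb^2$ is $\cb^2$ or
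$s_\alpha\cb^2$. By genericity $u\in W_L$. Hence $r_x$ takes values in
$\hP$ for every $x$, which proves the claim.

Projecting $r$ to the adjoint quotient of $\hL$ gives a homomorphism to
$\PGL_2(\cA)$. Its reduction has an upper triangular lift to $\GL_2(k)$
with diagonal $(\chi_1,\chi_2)$. As $p$ is odd, this extends uniquely to a
lift $\rho:G_{\Qp}\to\GL_2(\cA)$ with determinant $\zeta\epsilon$.

For each $x$, both $x(\tr\rho)$ and the pseudocharacter given by $x|_R$ are
traces of twists of $\sigma(\delta)$. They have the same determinant, so
they differ by a quadratic character. They have the same reduction
$\chi_1+\chi_2$, and $(\chi_1\chi_2^{-1})^2\ne1$, so this character is
trivial. Therefore $\tr\rho$ is the image of the universal pseudocharacter
under $R\to\cA$.

Let $\mathfrak b$ and $\mathfrak c$ be the ideals generated by the upper
right and the lower left entries of $\rho$. By Lemma~\ref{lem:normal}(2),
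$\mathfrak b=I(s_\alpha\cdot\db)\cA$ and $\mathfrak c=I(\db)\cA$. By
Lemma~\ref{lem:normal}(1), the image of $\rho$ contains a diagonal matrix
with residually distinct entries. So the $\cA$-algebra generated by this
image is
$\left(\begin{smallmatrix}\cA&\mathfrak b\\ \mathfrak c&\cA\end{smallmatrix}\right)$.
By \cite[Proposition 1.5.1]{BC09}, the reducibility ideal of $\tr\rho$ is
$\mathfrak{bc}$, so $\mathfrak{bc}=(c_0)$. By \cite[Theorem 1.5.5]{BC09},
$\Hom_\cA(\mathfrak b,k)$ and $\Hom_\cA(\mathfrak c,k)$ embed in the groups
$H^1(G_{\Qp},(\chi_1\chi_2^{-1})^{\pm1})$. These are one-dimensional, so
$\mathfrak b$ and $\mathfrak c$ are principal.
\end{proof}

\begin{prop}\label{prop:step}
There are isomorphisms of $\cA$-modules
\[
 H(\db)^\vee\cong M_1/cM_1,\qquad H(s_\alpha\cdot\db)^\vee\cong M_1/bM_1 .
\]
\end{prop}
\begin{proof}
By Corollary~\ref{cor:kills} and \eqref{eq:coker}, we have
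\[
 cM_1\subset\Phi M_2,\qquad bM_2\subset\Psi M_1 .
\]
Applying $\Phi$ to the second inclusion gives
$b\,\Phi M_2\subset\Phi\Psi M_1=bcM_1$. By Lemma~\ref{lem:nzd}, each of
$b$, $c$, $\Phi$ and $\Psi$ is injective. Cancelling $b$, we find that
$\Phi M_2=cM_1$. In the same way $\Psi M_1=bM_2$. Finally, $c^{-1}\Phi$ is
an isomorphism $M_2\to M_1$, and the result follows from \eqref{eq:coker}.
\end{proof}

\subsection{The main theorem}
We state the theorem with all of its hypotheses.

\begin{thm}\label{thm:main}
Let $p\ge5$, let $G$ be a split adjoint semisimple group over $\Zp$, and
let $(S,A,r)$ be an automorphic system for $G$. Let
$\db:T(\Qp)\to k^\times$ be a generic character and let $w\in W$.
\begin{enumerate}
\item The ideal $I(w\cdot\db)$ annihilates $H(w\cdot\db)$.
\item Let $I$ be an ideal of $A$ modulo which $r$ is both $\db$-triangular
and $(w\cdot\db)$-triangular. Then there is an isomorphism of $A$-modules
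\[
 H(\db)[I]\cong H(w\cdot\db)[I].
\]
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is Corollary~\ref{cor:kills}. In (2) we may assume that $I\ne A$.
If $w=s_\alpha$ is a simple reflection, then $I\cA$ contains $b$ and $c$.
By Proposition~\ref{prop:step}, both sides are dual to $M_1/IM_1$.

In general, conjugate $r$ as in Lemma~\ref{lem:normal}, so that $r\bmod I$
takes values in $\hB\cap w^{-1}\hB w$. Choose a reduced expression
$w=s_l\cdots s_1$ and put $w_i=s_i\cdots s_1$. A positive root which stays
positive under $w$ stays positive under each $w_i$. So $r\bmod I$ takes
values in $w_i^{-1}\hB w_i$, and is $(w_i\cdot\db)$-triangular for every
$i$. Now apply the case of a simple reflection $l$ times.
\end{proof}

\begin{rem}
Let $x:A\to\mathcal O$ be a point. Taking $I=(\ker x,\varpi^n)$ gives
companions modulo $\varpi^n$, and taking $I=\ker x$ gives $p$-adic
companions. In both cases the companions are elements of the Hida module,
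and they need not come from classical eigenforms in characteristic zero.
\end{rem}

\section{Serre weights}\label{sec:weights}
\subsection{}
We now take $I=\m$, and write $\rb$ for the reduction of $r$. A \emph{Serre
weight} of the system is an irreducible $k$-representation of $G(\F_p)$
which embeds $K$-equivariantly in $S[\m]$.

\begin{cor}\label{cor:weights}
Suppose that $\db$ is generic and that $H(\db)\ne0$. Let $w\in W$. Then
$H(w\cdot\db)\ne0$ if and only if $\rb$ is $(w\cdot\db)$-triangular. In
that case:
\begin{enumerate}
\item $\dim_kH(w\cdot\db)[\m]=\dim_kH(\db)[\m]$.
\item Let $\lambda$ be any dominant weight whose reduction agrees with
$w\cdot\db$ on $T(\Zp)$. Then some eigenspace of $A$ in $\Pi(S)$ contains
an irreducible representation $\mathcal I(\lambda\psi)$, with $\lambda\psi$
a unitary lift of $w\cdot\db$.
\item Let $\sigma$ be an irreducible representation of $G(\F_p)$, and
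suppose that $T(\F_p)$ acts through $w\cdot\db$ on its invariants under the
unipotent radical of $B(\F_p)$. Then $\sigma$ is a Serre weight.
\end{enumerate}
\end{cor}
\begin{proof}
A non-zero Hida module has non-zero $\m$-torsion. So the equivalence and
(1) follow from Theorem~\ref{thm:main}.

By Lemma~\ref{lem:hida}(1), the $\lambda$-eigenspace of $T(\Zp)$ in
$\Pi(H(w\cdot\db))$ is non-zero and finite-dimensional. Choose in it an
eigenvector for $A$ and $T(\Qp)$, with character $\delta=\lambda\psi$. If
$\beta^\vee(\varphi(\delta))=p^{-1}$ for a root $\beta$, then the unitary
character $\beta^\vee\circ\hat\delta$ is $\epsilon$, contrary to
genericity. So $\mathcal I(\delta)$ is irreducible, and (2) follows from
Lemma~\ref{lem:hida}(2).

By adjunction there is a non-zero map
$\Ind_{B^-}^G(w\cdot\db)\to S[\m]$. By genericity, $w\cdot\db$ is
non-trivial on every simple coroot, so the source is irreducible
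\cite{Abe}. It contains $\sigma$ by Frobenius reciprocity. This gives (3).
\end{proof}

\section{Orthogonal and symplectic groups}\label{sec:global}
\subsection{Algebraic modular forms}\label{sec:amf}
Let $F$ be a totally real field with a place $v$ such that $F_v=\Qp$. Let
$\bG$ be an adjoint semisimple group over $F$ which is compact at every
infinite place and split at $v$, and let $G$ be its split model over $\Zp$.
Fix a neat compact open subgroup $K^v\subset\bG(\mathbb A_F^{\infty,v})$.
Let $\mathbb T$ be an $\mathcal O$-algebra of spherical Hecke operators at
places not dividing $p$ where $K^v$ is hyperspecial. Let $\m$ be a maximal
ideal of $\mathbb T$ with residue field $k$, and suppose that
\[
 S=C^\infty\bigl(\bG(F)\backslash\bG(\mathbb A_F^\infty)/K^v,\,
 E/\mathcal O\bigr)_\m
\]
is non-zero. Let $A$ be the inverse limit of the images of $\mathbb T$ in
the endomorphism rings of $S^{K'}$, for open subgroups $K'\subset K$.

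The double quotient is a finite union of free $K$-orbits. This gives
condition (1) of Definition~\ref{def:system}. The locally algebraic vectors
of $\Pi(S)$ are classical automorphic forms \cite[\S3.2]{Em06}. These are
semisimple, because $\bG(F)\backslash\bG(\mathbb A_F)$ is compact, and this
gives condition (2).

So Theorem~\ref{thm:main} and Corollary~\ref{cor:weights} apply to $\bG$,
whatever its type, as soon as $A$ is Noetherian and carries a
representation $r$ satisfying condition (3). For non-Eisenstein $\m$, one
expects such an $r$ to come from the global Galois representation.

\subsection{Companion forms for $\SO_{2n+1}$ and $\PGSp_{2n}$}
Suppose that $\bG$ is a form of $\SO_{2n+1}$ or of $\PGSp_{2n}$. Then $\hG$
is $\PGSp_{2n}$ or $\SO_{2n+1}$, and we put $N=2n$ or $N=2n+1$
respectively. Take $\mathbb T$ to be generated by the coefficients of the
standard Hecke polynomials, which have degree $N$.

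Assume that $\bG$ is split at every finite place. Then its automorphic
representations have Arthur parameters of degree $N$, compatible with the
Satake parameters and the infinitesimal character \cite{Art,Tai}. For
$\PGSp_{2n}$, one first restricts to the corresponding form of $\Sp_{2n}$.
We use these results as they are stated in those references.

By \cite{CH} and \cite{BLGGTp}, each such representation has a semisimple
$N$-dimensional Galois representation, whose characteristic polynomials of
Frobenius are the Hecke polynomials. If the component at $v$ is unramified,
the Galois representation is crystalline at $v$, with the Hodge--Tate
weights and Frobenius eigenvalues given by the weight and the Satake
parameter. In particular $\m$ determines a semisimple representation
$\overline\rho_\m:G_F\to\GL_N(k)$.

\begin{thm}\label{thm:global}
Let $p\ge5$, and let $F$ be a totally real field with a place $v$ such that
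$F_v=\Qp$. Let $\bG$ be a form of $\SO_{2n+1}$ or $\PGSp_{2n}$ over $F$
which is compact at the infinite places and split at the finite places. Let
$K^v$ and $\m$ be as above, with $E$ sufficiently large. Assume that:
\begin{enumerate}
\item $\overline\rho_\m$ is absolutely irreducible;
\item $\m$ is ordinary at $v$ with a generic character $\db$, that is,
$H(\db)\ne0$.
\end{enumerate}
Then $S$ and $A$ form an automorphic system together with the local Galois
representation at $v$, so that Theorem~\ref{thm:main} applies.

In particular, let $w\in W$, and let $\lambda$ be a dominant weight whose
reduction agrees with $w\cdot\db$ on $T(\Zp)$. The following are
equivalent.
\begin{itemize}
\item The homomorphism $G_{F_v}\to\hG(k)$ induced by $\overline\rho_\m$ is
conjugate to a $\hB(k)$-valued homomorphism with diagonal $w\cb$.
\item $\overline\rho_\m$ comes from an automorphic representation of $\bG$
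of level $K^vG(\Zp)$ and weight $\lambda$ at $v$, which is ordinary at $v$
with character lifting $w\cdot\db$.
\end{itemize}
\end{thm}
\begin{proof}
The ring $A$ is an inverse limit of reduced finite flat
$\mathcal O$-algebras. By the Chebotarev density theorem, the traces of the
Galois representations above define an $A$-valued pseudocharacter. By (1),
it is the trace of a representation $\rho_A:G_F\to\GL_N(A)$ \cite{Car}. So
$A$ is a quotient of a universal deformation ring, and is Noetherian.

By \cite{Car} again, $\rho_A$ is isomorphic to a twist of its dual. By
Schur's lemma, the resulting pairing is symmetric or alternating. If $N$ is
odd, it is symmetric. If $N$ is even, it is alternating, by the sign
theorem of \cite{BC11} applied at any classical point; the Arthur parameter
of such a point is cuspidal by (1). So after conjugation $\rho_A$ takes
values in the corresponding split similitude group, as in
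\cite[\S7.1]{GG}. Projecting to $\hG$ and restricting to $G_{F_v}$ gives
$r$.

In types $B$ and $C$, conjugacy classes of cocharacters and of semisimple
elements of the similitude group are determined by the standard
representation and the multiplier. Their images in $\hG$ are also stable
under inversion, so no choice of sign conventions is involved. Condition
(3) of Definition~\ref{def:system} therefore follows from the compatibility
at $v$ recalled above. Conditions (1) and (2) were checked in
section~\ref{sec:amf}. The final equivalence is
Corollary~\ref{cor:weights}.
\end{proof}

\begin{rem}
The same proof applies to Siegel modular varieties of any genus $n$ over
$\Q$, under a further hypothesis. Let $X_{K'}$ be the locally symmetric
space of the split group $\PGSp_{2n}$ of level $K^pK'$, and put
$d=n(n+1)/2$. Assume that, for every open $K'\subset K$, the maps
$H^i_c(X_{K'},k)_\m\to H^i(X_{K'},k)_\m$ are isomorphisms, and that these
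groups vanish for $i\ne d$. Take
$S=\varinjlim_{K'}H^d(X_{K'},E/\mathcal O)_\m$. It is injective over $K$ by
the Hochschild--Serre spectral sequence. By \cite{Em06}, the locally
algebraic vectors of $\Pi(S)$ are interior cohomology classes, so they come
from the discrete spectrum. Hence, if $\overline\rho_\m$ is absolutely
irreducible, we again have an automorphic system. We do not prove the
vanishing hypothesis here.
\end{rem}

\end{document}
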